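# Exact Cavity Approach for Lossy Compression with Optimally Sparse Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the lossy compression of an unbiased binary sequence that is reproduced from its codeword by a sparse matrix. Murayama found numerically that a Thouless-Anderson-Palmer iteration encodes such codes well, and asked how performance trades against computational cost. We construct matrices for which the cavity equations are exact, and prove that they come within $\epsilon$ of the rate-distortion function with length at most $\epsilon^{-2-\delta}$ and encoding time polynomial in $1/\epsilon$. The number of ones per row is $(1+o(1))R\ln(1/\epsilon)/\ln\cosh\beta$, where $R$ is Shannon's rate at distortion $D$ and $\tanh\beta=1-2D$. No code can have a smaller leading constant, even with unlimited encoding time.

---

Lossy compression trades fidelity for storage, and the rate-distortion theory tells how favorable the trade can be [1, 2]. In applications we also want the codeword to be quick to find, and each symbol to be recoverable from a few codeword bits. This paper shows that, for the binary source, polynomial-time encoding is compatible with the smallest possible number of such bits, to leading order.

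We first fix the notation. The source sequence $\boldsymbol J$ is uniform on $\{0,1\}^M$. The encoder, which may be randomized, maps it to a codeword $\boldsymbol\xi\in\{0,1\}^N$, and the decoder maps $\boldsymbol\xi$ to a reproduction $\hat{\boldsymbol J}$. Binary vectors are added modulo 2, $|\cdot|$ is the Hamming weight, and entropies are in bits. The rate is $N/M$ and the distortion is $\mathbb E|\boldsymbol J+\hat{\boldsymbol J}|/M$. For $0<D<1/2$, Shannon's limit on the rate is

$$R=1-h,\qquad h=h_2(D),$$

where $h_2$ is the binary entropy function. We say that a code has *gap* $\epsilon$ if its rate is at most $R+\epsilon$ and its distortion is at most $D+\epsilon$.

The model we consider is the linear decoder

$$\hat{\boldsymbol J}=A\boldsymbol\xi\pmod 2,$$

where the $M\times N$ Boolean matrix $A$ has at most $K$ ones per row. Murayama [3] gave a Thouless-Anderson-Palmer (TAP) encoder for this model and tested it numerically at $K=2$. Replica and cavity calculations predict that Shannon's limit is approached as $K$ grows [4, 5]. This has been proved under optimal encoding, with a gap exponentially small in $K$ [6]. Conversely, $K$ must be at least of order $\ln(1/\epsilon)$ [7, 8].

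These theorems supply no efficient encoder. Exhaustive search over short codes costs exponentially in $1/\epsilon$, since a code of gap $\epsilon$ has length at least of order $1/\epsilon$ [9]. Message passing with decimation performs very well, especially on spatially coupled matrices, but the evidence is numerical or rests on the cavity method [6, 10, 11].

Polar codes [12], on the other hand, are provably efficient for this problem [13]. Their length is polynomial in $1/\epsilon$ [14], and large kernels reduce it to $\epsilon^{-2-\delta}$ [15, 16]. Their generator matrices, however, have polynomially large weights. The sparsified variants designed for channel coding [17] have not been shown to reach weights logarithmic in $1/\epsilon$.

To state our result, put

$$\tanh\beta=1-2D,\qquad B=\frac1{\cosh\beta}=2\sqrt{D(1-D)},\qquad K_*(\epsilon)=\frac{R\ln(1/\epsilon)}{\ln\cosh\beta}.$$

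**Theorem 1.** *Fix a rational $D\in(0,1/2)$ and $\delta>0$. There is $\gamma<1$ such that, for every sufficiently small $\epsilon$, there are a matrix $A$ and a randomized encoder with the following properties.*

1. *The code has gap $\epsilon$ and length $M\le\epsilon^{-2-\delta}$.*
2. *Every row of $A$ has at most $K_*(\epsilon)+O(\ln^\gamma(1/\epsilon))$ ones, and every column at most $K_*(\epsilon)/R+O(\ln^\gamma(1/\epsilon))$.*
3. *The expected encoding time is polynomial in $1/\epsilon$. A randomized algorithm constructs the code in such time, succeeding with probability at least $1/2$.*

All implied constants depend only on $D$ and $\delta$. Rationality of $D$ serves only to make the arithmetic exact. Longer sources are cut into segments of length $M$, so the encoding time is linear in the source length, as in [3].

The parameter $\beta$ is the inverse temperature of the Ising formulation of the model [3, 18]. Let $\nu_b$ be the law of $b$ independent bits, each equal to 1 with probability $D$, and let $\lambda=\log_2[(1-D)/D]$. The Boltzmann weight of $\boldsymbol\xi$ at inverse temperature $\beta$ is proportional to $\nu_M(\boldsymbol J+A\boldsymbol\xi)$. We will work directly with the reproduction error and its law $\nu_M$.

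Before constructing the code, we verify that $K_*$ is the theoretical limit. Kudekar and Urbanke [7] proved a bound with $D/(1-D)$ in place of $B$, and conjectured a stronger one. The following short argument gives the exponent we need.

**Theorem 2.** *Suppose a code has gap $\epsilon$, and each reproduced bit is computed by reading at most $K$ codeword bits, possibly adaptively and nonlinearly. Then $K\ge K_*(\epsilon)-O(\ln\ln(1/\epsilon))$.*

*Proof.* We may take $K\ge1$. By repeating the code and adding unused codeword bits, we may assume $R\le N/M\le R+\epsilon$. We may also assume that $\boldsymbol\xi$ is chosen uniformly among the codewords of least distortion. Put $\boldsymbol z=\boldsymbol J+\hat{\boldsymbol J}$.

Let $\mathcal M_i(\boldsymbol\xi)$ be the set of reproduced bits that change when $\xi_i$ is flipped. A bit can change only if it reads $\xi_i$, so each position lies in at most $K$ of these sets. Let $n_\emptyset$ count the empty sets.

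If $\mathcal M_i$ is empty, then $\xi_i$ is uniform given $\boldsymbol J$ and the other codeword bits. Hence $H(\boldsymbol\xi|\boldsymbol J)\ge\mathbb E n_\emptyset$, and $H(\boldsymbol z|\boldsymbol\xi)\ge M-N+\mathbb En_\emptyset$. The mean relative entropy $\Delta$ of the law of $\boldsymbol z$ given $\boldsymbol\xi$ with respect to $\nu_M$ therefore satisfies

$$\Delta=Mh+\lambda(\mathbb E|\boldsymbol z|-DM)-H(\boldsymbol z|\boldsymbol\xi)\le(1+\lambda)\epsilon M-\mathbb En_\emptyset .$$

If $\mathcal M_i$ has size $b\ge1$, optimality forbids $\boldsymbol z$ to have more than $b/2$ ones on it. Under $\nu_b$, the weight $\lfloor b/2\rfloor+1$ alone has probability at least

$$f(b)=\frac{DB^b}{2(b+1)}.$$

So the marginal on $\mathcal M_i$ has relative entropy at least $f(b)$. By the chain rule and convexity (Shearer's inequality), the relative entropies of these marginals sum, on average, to at most $K\Delta$.

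The function $f$ is convex and decreasing, $f(0)\le1$, and $\sum_i|\mathcal M_i|\le KM$. Thus

$$K(1+\lambda)\epsilon M\ge\mathbb E\sum_{i=1}^N f(|\mathcal M_i|)\ge RMf(K/R).$$

Taking logarithms gives the claim. ∎

We now turn to the construction. The matrix is assembled from overlapping random blocks of size $O(\ln(1/\epsilon))$, small enough to be summed over exactly. One such block cannot settle all its rows with accuracy $\epsilon$, so it passes a small fraction of them to later blocks. The blocks that feed any given block form a tree, which makes the cavity equations exact.

The recursion on conditional distributions is Arıkan's [12], and encoding by successive sampling is due to Korada and Urbanke [13]. Random kernels with a sharp threshold, chosen anew for each conditional distribution, appear in [15, 16]. Short codes are superposed, in a different manner, in [19]. In a polar code the weights of successive kernels multiply. Here each source position belongs to at most two blocks, and its weights add. Moreover, only one of those two weights is large.

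Let us choose the parameters. Fix

$$\frac1{2+\delta}<\kappa<\frac12,\qquad \frac34\le\gamma<1,\qquad \frac12<\alpha<\gamma(1-\kappa),$$

which is possible with $\gamma$ close to 1. Set

$$\sigma=1+\lambda^2,\qquad c=\frac{R^2}{32\sigma},\qquad c'=\frac{c}{8\log_2(1/D)},\qquad \Lambda=\log_2(1/B).$$

Then fix $\eta>0$ so small that

$$\eta\le\frac h5,\qquad c\eta^2\le\frac\Lambda2,\qquad \frac{4(8/c')^\kappa(2\eta)^{1-2\kappa}}{1-2\kappa}\le\frac14. \tag{1}$$

The large parameter is an integer $C$, the nominal number of ones per column. All inequalities below are asserted for sufficiently large $C$. Define

$$\ell=\left\lceil\frac{\Lambda C}{c\eta^2}\right\rceil,\qquad w=\lceil\ell^\alpha\rceil,\qquad \phi=B^{\,C-2\ell^{3/4}} .$$

Thus $\ell=\Theta(C)$ and $B^C/2\le2^{-c\eta^2\ell}\le B^C$.

Starting from $x=w$, iterate $x\mapsto x+\lfloor c'x^2/\ell\rfloor$ until $x\ge\eta\ell$, and call the last value $m/2$. A step at most doubles $x$, so $\eta\ell\le m/2\le2\eta\ell$ and $m\le\ell$. Cut $\{1,\dots,m\}$ into intervals of three kinds. For each iterate $x<\eta\ell$, with $b=\lfloor c'x^2/\ell\rfloor$, there is a *left* interval $(m/2-x-b,\ m/2-x]$ and a *right* interval $(m/2+x,\ m/2+x+b]$. The remaining $2w$ points are *central* intervals of width one.

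Number the intervals from left to right, with widths $b_1,\dots,b_r$. Put $n_i=\lceil\ell^\gamma\rceil$ for a central interval and $n_i=\lfloor\ell/b_i\rfloor$ otherwise. Then

$$n_ib_i\le\ell,\qquad \sum_{i=1}^r n_i^{\kappa-1}\le\frac12. \tag{2}$$

Indeed, the central intervals contribute at most $2w\ell^{-\gamma(1-\kappa)}=o(1)$ to the sum. Any other interval contributes at most $(2b_i/\ell)(\ell/b_i)^\kappa$. If it starts at distance $x$, then $b_i\ge c'x'^2/(8\ell)$ for every $x'\in(x,x+b_i]$. The two sides together therefore contribute at most

$$\frac4\ell\sum_{x'=1}^{m/2}\Big(\frac{8\ell^2}{c'x'^2}\Big)^\kappa\le\frac14,$$

by (1).

Next we describe what one block passes to another. A *bundle* of width $b$ is a pair $(Z,T)$ of finite random variables with $Z\in\{0,1\}^b$. Its *cavity distribution* is $P(z|T)$. Given reference laws $\omega_T$ on $\{0,1\}^b$, consider the condition

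$$\mathbb E\,\rho(T)^2\le1+\frac1\ell,\qquad \rho(T)=\max_z\frac{P(z|T)}{\omega_T(z)}\ge1. \tag{3}$$

We call the bundle

- *clear* if (3) holds with $\omega_T$ a translate of $\nu_b$, where the translation may depend on $T$;
- *blank* if (3) holds with $\omega_T$ uniform;
- *critical* if $b=1$ and $D\le P(0|T)\le1-D$ always.

The *input* of a block consists of $n$ independent copies $(Z_a,T_a)$ of one bundle. We require $nb\le\ell$ for a clear or blank bundle, and $n=\lceil\ell^\gamma\rceil$ for a critical one. The empty input $n=0$ is also allowed. The nominal information $I$ of the input is $Rnb$ if it is clear, $n[1-H(Z_1|T_1)]$ if it is critical, and zero otherwise. From now on $T=(T_1,\dots,T_n)$ denotes all the side information of the block.

A block has $nb$ *incoming* rows, followed by $\ell+m$ *fresh* rows. The last $m$ fresh rows are *outgoing*, and all other rows form the *core*. Its noise vector $W$ consists of $Z_1,\dots,Z_n$ and of independent fresh bits with law $\nu_{\ell+m}$. Thus

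$$P(W|T)=\nu_{\ell+m}(W_{\rm fresh})\prod_{a=1}^nP(Z_a|T_a). \tag{4}$$

A superscript $(j)$ denotes restriction to the core and the first $j$ outgoing rows. There are $L_j=nb+\ell+j\le3\ell$ such rows, with nominal information $I_j=I+R(\ell+j)$.

The block matrix $\Gamma$ has $k$ columns, where $k$ is any integer with $|k-I_{m/2}|\le1$. Since $I\le nb$, condition (1) gives

$$R\ell-1\le k\le L_0-h\ell/2 .$$

The *heavy* rows are the $\ell$ fresh core rows, the rows in left intervals, and the incoming rows if the input is clear. All other rows are *light*. If $n_H$ is the number of heavy rows, then in every case

$$k\le Rn_H+O(\ell^\gamma). \tag{5}$$

We draw the entries of $\Gamma$ independently. An entry equals 1 with probability $p=C/n_H$ in a heavy row and $q=\ell^{-1/3}$ in a light row. Note that $q\le p\le1/2$.

Suppose that the core rows have rank $k$, and select $k$ independent ones. There is a unique $g\in\{0,1\}^k$ for which $W+\Gamma g$ vanishes on the selected rows. Let $s$ be the other core entries of $W+\Gamma g$, and let $v=(v_1,\dots,v_m)$ be its outgoing entries. Then

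$$W\longleftrightarrow(s,v,g),\qquad W=\Gamma g+s+v, \tag{6}$$

is a linear bijection, where $s$ and $v$ are placed on their own rows. The vector $S_j=(s,v_1,\dots,v_j)$ labels the coset of $W^{(j)}$ modulo the column space of $\Gamma^{(j)}$.

With $U$ the uniform law, put

$$\theta_j=\mathbb E\,\|P(S_j=\cdot\,|T)-U\|_1 .$$

Let $\pi_j$ be the probability that the most likely value of $g$ given $(T,S_j)$ is wrong. The next lemma says that the block has a sharp threshold at $j=m/2$.

**Lemma 1.** *For any input, with probability at least $1/2$ the matrix $\Gamma$ has the following properties. Its core has rank $k$. Its heavy rows have weight at most $RC+O(\ell^\gamma)$, its light rows at most $\ell^{3/4}$, and its columns at most $C+\ell^{3/4}$. For all integers $w\le x\le m/2$,*

$$\theta_{m/2-x}\le2^{-cx^2/\ell},\qquad \pi_{m/2+x}\le2^{-cx^2/\ell}+\phi, \tag{7}$$

*even with the right-hand sides halved.*

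*Proof.* We begin with two facts about the noise. Let $\imath_j=-\log_2P(W^{(j)}|T)$ and $|\zeta|\le1$.

For a fresh bit or a critical bundle, the corresponding term of $\imath_j$ lies in an interval of length $\lambda$, so Hoeffding's lemma [20] applies to it. For a clear or blank bundle, (3) gives

$$\mathbb E\sum_zP(z|T_a)^{1-\zeta}\le\Big(1+\frac1\ell\Big)\sum_z\omega(z)^{1-\zeta},$$

where $\omega$ is $\nu_b$ or the uniform law, respectively. Multiplying over the independent parts, with $n\le\ell$, we obtain

$$\mathbb E\,2^{\zeta(\imath_j-L_j+I_j)}\le e\,2^{\sigma\zeta^2\ell}.$$

Put $y=Rx/2$ and take $\zeta=\pm y/(2\sigma\ell)$. For either sign,

$$\Pr[\pm(\imath_j-L_j+I_j)\ge y]\le e\,2^{-2cx^2/\ell}. \tag{8}$$

We also note that $y\ge4cx^2/\ell$.

For the second fact, let $j\ge m/2$, so that all heavy rows are present. Let $d$ be a fixed vector with $d_H$ ones on heavy rows. Then

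$$\Pr[P(W^{(j)}+d|T)\ge P(W^{(j)}|T)]\le\mathbb E\sum_{W'}\sqrt{P(W'|T)P(W'+d|T)}\le eB^{d_H}. \tag{9}$$

Here the sum factorizes by (4), and every factor is at most 1. A fresh row on which $d$ equals 1 contributes $B$. A clear bundle on which $d$ has weight $d'$ contributes at most $(1+1/\ell)B^{d'}$ on average.

We now examine the matrix. Put $t=\lceil\ell^{1/3}\ln\ell\rceil$. A nonempty sum of rows, or of columns, has independent entries, each equal to 1 with probability at least $q$. If the sum has more than $t$ terms, each entry has bias at most $(1-2q)^t\le\ell^{-2}$. It then takes a prescribed value on any $L\le3\ell$ coordinates with probability at most $2^{1-L}$.

Call $\Gamma$ *typical* if:

- (a) no row or column weight exceeds its mean by more than $\ell^{3/4}/2$;
- (b) $\Gamma u$ has at least $C-\ell^{3/4}$ ones on heavy rows whenever $1\le|u|\le t$;
- (c) no nonempty set of at most $t$ rows sums to zero;
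- (d) the core has rank $k$.

There are at most $(3\ell+1)^t=\exp[O(\ell^{1/3}\ln^2\ell)]$ sets of at most $t$ rows, and likewise for columns. Each individual condition in (a) and (b) fails with probability at most $e^{-\sqrt\ell/6}$, by Hoeffding's inequality. For (b) we use that each heavy entry of $\Gamma u$ equals 1 with probability at least $p$. Each condition in (c) fails with probability at most $(1-q)^k=\exp[-\Omega(\ell^{2/3})]$. Condition (d) fails with probability at most $(3\ell+1)^t(1-q)^\ell+2^{k+1-L_0}$.

Hence $\Gamma$ is typical with probability $1-o(1)$. By (a) and (5), a typical matrix has the asserted weights. Below, a bar denotes the average over $\Gamma$ of a quantity that is set to zero for atypical $\Gamma$.

Take $j=m/2+x$. A wrong estimate of $g$ requires some $u\ne0$ with

$$P(W^{(j)}+\Gamma^{(j)}u|T)\ge P(W^{(j)}|T).$$

The vectors with $|u|\le t$ are handled by (b) and (9). For the others, note that at most $2^{\imath_j}$ words are as likely as $W^{(j)}$. On the event $\imath_j<L_j-I_j+y$, these vectors therefore contribute at most

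$$2^k\,2^{1-L_j}\,2^{L_j-I_j+y}\le4\cdot2^{-y}.$$

Together with (8), this gives

$$\overline{\pi_j}\le8\cdot2^{-2cx^2/\ell}+e(3\ell+1)^tB^{\,C-\ell^{3/4}}. \tag{10}$$

Now take $j=m/2-x$. We adapt the proof of the leftover hash lemma [21]. For fixed $T$, let $F(W')$ equal $P(W'|T)$ when this is less than $2^{-L_j+I_j+y}$, and zero otherwise. Put $\hat F(\chi)=\sum_{W'}F(W')(-1)^{\chi\cdot W'}$. Parseval's identity gives $\sum_\chi\hat F(\chi)^2\le2^{I_j+y}$.

Applying the Cauchy-Schwarz inequality and Parseval's identity on the space of cosets, we find

$$\|P(S_j=\cdot\,|T)-U\|_1\le2\Big(1-\sum_{W'}F(W')\Big)+\Bigg(\sum_{\chi\ne0:\ \chi^{\mathsf T}\Gamma^{(j)}=0}\hat F(\chi)^2\Bigg)^{1/2}.$$

The mean of the first term is bounded by (8). By (c), only vectors with $|\chi|>t$ occur in the last sum, and each occurs with probability at most $2^{1-k}$. The average of that sum is thus at most $2^{1-k+I_j+y}\le4\cdot2^{-y}$. Jensen's inequality yields

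$$\overline{\theta_j}\le8\cdot2^{-2cx^2/\ell}. \tag{11}$$

There are at most $\ell$ quantities in (7). By Markov's inequality, with probability at least $1/2$ the matrix is typical and none of them exceeds $4\ell$ times its bound (10) or (11). Since $x^2/\ell\ge\ell^{2\alpha-1}$ and $t\ln\ell=o(\ell^{3/4})$, the extra factors are absorbed, which proves (7) with halved right-hand sides. ∎

Each interval $(j,j+b]$ now defines an *outgoing bundle*

$$Z'=(v_{j+1},\dots,v_{j+b}),\qquad T'=(T,S_j).$$

Let $\Gamma'$ be the rows of $\Gamma$ in this interval. The fresh noise on these rows is independent of $(T,W^{(j)})$, and $g$ depends only on the core. We therefore have the exact cavity equation

$$P(z|T')=\sum_gP(g|T,S_j)\,\nu_b(z+\Gamma'g), \tag{12}$$

where $P(g|T,S_j)$ is obtained by summing (4). The recursion closes because its outputs are again admissible inputs.

**Lemma 2.** *If (7) holds, then left intervals give blank bundles, central intervals give critical bundles, and right intervals give clear bundles.*

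*Proof.* The central case is immediate from (12). Consider a side interval that starts at distance $x\in[w,\eta\ell)$ and has width $b\le c'x^2/\ell$.

On the right, let $\omega_{T'}$ be the term of the mixture (12) belonging to the most likely $g$. The mean $L^1$ distance between $P(\cdot|T')$ and $\omega_{T'}$ is at most $2\pi_{m/2+x}$. On the left, let $\omega_{T'}$ be uniform. The triangle inequality then bounds the mean distance by $\theta_j+\theta_{j+b}\le2\theta_{m/2-x}$.

Since $\phi\le B^{C/2}/2\le2^{-cx^2/(2\ell)}$, both bounds are at most $4\cdot2^{-cx^2/(2\ell)}$. In both cases $\omega_{T'}\ge D^b$ pointwise. Hence $\rho\le D^{-b}$ and $\rho-1\le D^{-b}\|P(\cdot|T')-\omega_{T'}\|_1$. By the choice of $c'$,

$$\mathbb E\rho^2-1\le8D^{-2b}\,2^{-cx^2/(2\ell)}\le8\cdot2^{-cx^2/(4\ell)}\le\frac1\ell .\qquad ∎$$

We assemble the blocks into *types*, indexed by finite words $\tau$ in the letters $1,\dots,r$. All blocks of a type share one matrix $\Gamma$, chosen by Lemma 1. The root type has $Q$ blocks and empty input.

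If type $\tau$ has $Q_\tau$ blocks, they provide $Q_\tau$ copies of their $i$th outgoing bundle. We divide these copies into $Q_{\tau i}=\lfloor Q_\tau/n_i\rfloor$ disjoint groups of size $n_i$, and each group is the input of one block of type $\tau i$. The remaining copies are *unabsorbed*. The inputs are admissible by (2) and Lemma 2, and the process ends because $n_i\ge2$.

Every fresh row is a new source position, while an incoming row is identified with the outgoing row from which it came. Every block has its own $k$ codeword bits. Placing all the block matrices on these rows and columns defines $A$.

By (2), there are at most $2Q$ blocks in all, so

$$Q\ell\le M\le4Q\ell .$$

There are at most $2Q^{1-\kappa}$ nonempty types. This follows by induction on $Q\ge1$, because

$$1+\sum_i2(Q/n_i)^{1-\kappa}\le2Q^{1-\kappa}.$$

Each type leaves at most $\ell$ unabsorbed positions for each of its $r\le\ell$ intervals. The fraction of unabsorbed positions is therefore at most

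$$2\ell\,Q^{-\kappa}. \tag{13}$$

The encoding scheme is the following recursive procedure, started at the root type. When type $\tau$ is called, each of its blocks receives the cavity distributions of its incoming bundles and a *target* vector on its incoming rows. It appends the source bits of its fresh rows to form a vector $Y$, and computes the coordinates $(s^Y,v^Y,g^Y)$ of $Y$ by (6). All blocks of the type then perform three steps together.

1. Keep $s=s^Y$ with probability $\min\{1,P(s^Y|T)/U(s^Y)\}$. Otherwise draw $s$ from the normalized positive part of $P(s=\cdot\,|T)-U$.
2. For $i=1,\dots,r$ in turn, compute the cavity distribution (12) of the $i$th interval. Call type $\tau i$ with these distributions, using the $i$th interval of $v^Y$ as the target. The values returned become the $i$th interval of $v$. For unabsorbed copies, draw this interval directly from (12).
3. Draw $g$ from $P(g|T,s,v)$, which determines $W$. Store $u=g+g^Y$ in the codeword, and return the incoming coordinates of $W$.

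**Lemma 3.** *In this procedure, the pair $(W,T)$ of every block has the law for which the block was designed, and $\Pr[s\ne s^Y]=\theta_0/2$.*

*Proof.* Fix the side information at a call of type $\tau$. Suppose that the targets, and the fresh source bits of this type and of all its extensions, are independent and uniform. We claim that the vectors $W$ of its blocks are then independent, with laws (4). We argue by induction from the longest words.

Since (6) is a bijection, all coordinates of $(s^Y,v^Y,g^Y)$ are independent and uniform. Step 1 is the maximal coupling of $U$ with $P(s|T)$, so $s$ has the latter law.

When type $\tau i$ is called, no draw so far has depended on the $i$th interval of $v^Y$, or on the fresh source bits of $\tau i$ and its extensions. These are therefore still independent and uniform given all previous draws. By induction, the returned values are independent, with laws (12). Step 3 and the chain rule now give (4), which proves the claim.

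The assumption of the claim holds at the root, and we have just seen that it passes to every call. Moreover, if the inputs of type $\tau$ are independent with their designed law, the same computation shows that the inputs of each type $\tau i$ are as well. Induction from the root gives the first assertion. The second is the failure probability of the maximal coupling. ∎

We can now evaluate the performance and complete the proof of Theorem 1.

For the distortion, let $\boldsymbol z\in\{0,1\}^M$ collect the fresh coordinates of all the vectors $W$. Lemma 3 gives $\mathbb E|\boldsymbol z|=DM$. By (6), every block satisfies

$$Y+W=\Gamma u+(s+s^Y)+(v+v^Y).$$

On the incoming rows, the left-hand side consists of intervals of $v+v^Y$ from the blocks that feed it. When we sum over all blocks, the absorbed intervals cancel, leaving

$$\boldsymbol J+A\boldsymbol\xi=\boldsymbol z+\sum_{\rm blocks}(s+s^Y)+\sum_{\rm unabsorbed}(v+v^Y).$$

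There are at most $M/\ell$ blocks, each vector $s$ has at most $2\ell$ entries, and $\theta_0\le B^C$ by (7). With (13), we obtain

$$\frac{\mathbb E|\boldsymbol J+A\boldsymbol\xi|}{M}\le D+B^C+2\ell Q^{-\kappa}. \tag{14}$$

For the rate, assign to a bundle of width $b$ the information $b-H(Z|T)\ge0$. Let $\mathcal I_{\rm in}$ and $\mathcal I_{\rm out}$ be the totals over the incoming and outgoing bundles of a block. Evaluating $H(W|T)$ from (4), and again by the chain rule along (6), we find

$$nb-\mathcal I_{\rm in}+(\ell+m)h=H(s|T)+m-\mathcal I_{\rm out}+H(g|T,s,v).$$

We have $H(s|T)\le nb+\ell-k$. Also $\pi_m\le2\phi$ by (7), so Fano's inequality gives $H(g|T,s,v)=O(\ell\phi)$. Hence

$$k+\mathcal I_{\rm out}\le R(\ell+m)+\mathcal I_{\rm in}+O(\ell\phi).$$

In the sum over blocks, the absorbed bundles cancel, and the unabsorbed ones appear on the left with nonnegative sign. Therefore

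$$\frac NM\le R+O(\phi). \tag{15}$$

For the sparsity, observe that every source position is heavy in at most one block:

| Position | In its own block | In the receiving block, if any |
|---|---|---|
| fresh core row | heavy | never passed on |
| left interval | heavy | light |
| central interval | light | light |
| right interval | light | heavy |

An incoming row is never passed on again. So every row of $A$ has weight at most $RC+O(\ell^\gamma)$. Every column belongs to a single block and has weight at most $C+\ell^{3/4}$.

We finally take

$$C=\left\lceil\frac{\ln(1/\epsilon)}{\ln\cosh\beta}+c''\ln^{3/4}(1/\epsilon)\right\rceil,\qquad Q=\left\lceil(4\ell/\epsilon)^{1/\kappa}\right\rceil,$$

with a sufficiently large constant $c''$. Then $\phi=o(\epsilon)$, so (14) and (15) give gap $\epsilon$. Since $1/\kappa<2+\delta$, we have $M\le4Q\ell\le\epsilon^{-2-\delta}$. This proves the first two assertions of Theorem 1.

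It remains to count the cost. The table (4) has at most $2^{3\ell}=\epsilon^{-O(1)}$ entries, and every distribution used by a block is a ratio of sums of these entries. We keep the tables unnormalized, with the denominator of $D$ cleared. The blocks feeding a given block form a tree with at most $M$ fresh rows, so the entries are integers of $O(M)$ bits. All draws can therefore be made exactly in expected polynomial time, and there are at most $2Q$ blocks.

The matrices are found type by type, starting at the root. Typicality can be checked by enumeration in time $2^{O(\ell)}$. The numbers $H(Z_1|T_1)$, $\theta_j$ and $\pi_j$ are expectations of bounded, efficiently computable functions of the table (4). We can sample that table by drawing fresh noise on the feeding tree and applying (12).

An estimate of $H(Z_1|T_1)$ within $1/(4\ell)$ suffices to choose $k$. We then draw $\Gamma$ and estimate each left-hand side of (7) within a quarter of its threshold. We accept $\Gamma$ if it is typical and all estimates are at most three quarters of their thresholds. When the estimates are accurate, an accepted matrix satisfies (7), and Lemma 1 shows that each trial is accepted with probability at least $1/2$. All thresholds are at least $B^{4C}/16=\epsilon^{O(1)}$. By Hoeffding's inequality, polynomially many samples and trials make the total failure probability less than $1/2$. This completes the proof of Theorem 1. ∎

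In terms of the row weight $K$, the two theorems say that the gap $(\cosh\beta)^{-K/R+o(K)}$ is the best possible, and that it is attained with $2^{O(K)}$ operations per symbol. The restriction to encoders polynomial in $1/\epsilon$ thus costs nothing in the leading exponent.

The result has two limitations. The degree of our polynomial is large and depends on $D$ and $\delta$, so polar codes remain much faster when sparsity is not required. Also, our matrices are designed for the encoder, and we prove nothing about the TAP iteration of [3] on regular random matrices. Future directions include reducing the cost per symbol to a power of $\ln(1/\epsilon)$ at the same row weight, and deciding whether efficient encoders also attain the optimal lower-order terms of $K$.

---

[1] C. E. Shannon, IRE Nat. Conv. Rec. **7**(4), 142 (1959).

[2] T. M. Cover and J. A. Thomas, *Elements of Information Theory* (Wiley, 1991).

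[3] T. Murayama, Phys. Rev. E **69**, 035105 (2004), arXiv:cond-mat/0310440.

[4] T. Murayama and M. Okada, in *Advances in Neural Information Processing Systems 15* (MIT Press, 2003).

[5] S. Ciliberti and M. Mézard, J. Stat. Mech. P10003 (2005).

[6] M. J. Wainwright, E. Maneva, and E. Martinian, IEEE Trans. Inf. Theory **56**, 1351 (2010).

[7] S. Kudekar and R. Urbanke, arXiv:0804.1697 (2008).

[8] A. Mazumdar, V. Chandar, and G. W. Wornell, arXiv:1305.3224 (2013); in *Proc. IEEE International Symposium on Information Theory* (2015).

[9] Z. Zhang, E.-H. Yang, and V. K. Wei, IEEE Trans. Inf. Theory **43**, 71 (1997).

[10] V. Aref, N. Macris, and M. Vuffray, IEEE Trans. Inf. Theory **61**, 3954 (2015), arXiv:1307.5210.

[11] M. Alinia and D. G. M. Mitchell, arXiv:2604.17124 (2026).

[12] E. Arıkan, IEEE Trans. Inf. Theory **55**, 3051 (2009).

[13] S. B. Korada and R. Urbanke, IEEE Trans. Inf. Theory **56**, 1751 (2010).

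[14] D. Goldin and D. Burshtein, arXiv:1307.5510 (2013).

[15] V. Guruswami, A. Riazanov, and M. Ye, in *Proc. 52nd ACM Symposium on Theory of Computing* (2020).

[16] H.-P. Wang and I. M. Duursma, IEEE Trans. Inf. Theory **67**, 1478 (2021); H.-P. Wang, Ph.D. thesis, arXiv:2107.06420 (2021).

[17] J. C.-J. Pang, H. Mahdavifar, and S. S. Pradhan, arXiv:2012.13977 (2020); arXiv:2303.09511 (2023).

[18] N. Sourlas, Nature **339**, 693 (1989).

[19] X. Ma, C. Liang, K. Huang, and Q. Zhuang, arXiv:1308.4809 (2013).

[20] W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963).

[21] R. Impagliazzo, L. A. Levin, and M. Luby, in *Proc. 21st ACM Symposium on Theory of Computing* (1989).
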